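\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Attractor dimension for a fixed large-scale force]{Growth of the attractor dimension for the Navier--Stokes equations on the unit sphere with a fixed large-scale force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Kolmogorov's question of whether the dimension of the attractor of a two-dimensional viscous flow tends to infinity when the force is fixed and the viscosity $\nu$ tends to zero. For each nonzero angular momentum and each $\alpha<1/2$, we construct a steady force on the unit sphere, consisting of finitely many spherical harmonics and independent of $\nu$, whose global attractor has Hausdorff dimension at least $\nu^{-\alpha}$ for all small $\nu$. The bound comes from a stationary solution which stays regular as $\nu\to0$, and the exponent $1/2$ is optimal for the number of unstable modes of such solutions. The unstable modes are short waves trapped near a streamline on which the enhanced dissipation is absent. On the flat torus with a mean flow, we obtain the lower bound $c\nu^{-1/2}$ for an explicit force with two Fourier modes.
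\end{abstract}

\maketitle

\section{Introduction} \label{S:Intro}
We consider the Navier--Stokes equations on the unit sphere $S^2\subset\mathbb{R}^3$ in the vorticity form
\begin{align} \label{E:NS}
  \partial_t\omega+\nabla_{\mathbf{u}}\omega-\nu(\Delta\omega+2\omega)=f, \quad \mathbf{u}=\mathbf{n}\times\nabla\Delta^{-1}\omega \quad\text{on}\quad S^2\times(0,\infty).
\end{align}
Here $\nu>0$ is the viscosity, $\mathbf{n}$ is the outward unit normal, and $f$ is the curl of a time-independent body force. As in \cite{MaeMiu}, the viscous term is derived from the deformation tensor.

Let $\cH$ be the closed span in $L^2(S^2)$ of the spherical harmonics of degree at least two, and let $f\in\cH$. Then the degree one component $\ell$ of $\omega$, which represents the angular momentum, is conserved. By the standard theory (see \cite{Ili90,Tem97}), the equation has a compact global attractor $\mathcal{A}_\nu(f,\ell)$ in $\ell+\cH$. For a stationary solution $\omega$, we denote by $\ind(\omega)$ the number of eigenvalues of the linearized operator with positive real part, counted with algebraic multiplicity. These eigenvalues give a local unstable manifold of dimension $\ind(\omega)$, which is contained in the attractor (see \cite{BabVis83,Hen81}). Thus the Hausdorff dimension satisfies
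\begin{align} \label{E:DimInd}
  \dim\mathcal{A}_\nu(f,\ell)\geq\ind(\omega).
\end{align}

Kolmogorov suggested that the dimension of attractors grows without bound with the Reynolds number (see \cite[Section I.12]{ArnKhe98}). In his model problem \cite{MesSin61}, a steady force acting at large scales is kept fixed and $\nu$ is decreased, so that any new degrees of freedom must be produced by the flow itself. For the simplest forces this does not happen. Marchioro \cite{Mar86} proved that the attractor on the flat torus is a point if the force lies in the first eigenspace. On the sphere, the two-jet Kolmogorov type flow is globally stable for all $\nu$ (see \cite{Ili04,Miu22}), and Maekawa and Miura \cite{MaeMiu} showed that its shear damps the nonzonal linearized perturbations, apart from those of degree at most two, at the enhanced rate $O(e^{-c\sqrt{\nu}\,t})$. The flows with three or more jets do become unstable (see \cite{Ili04}, and \cite{CoLiZh26} for the inviscid problem with rotation). However, the balance of energy and enstrophy bounds their index independently of $\nu$.

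The known growing lower bounds allow the data to vary. Babin and Vishik \cite{BabVis83} lengthened the torus. Liu \cite{Liu93} on the torus and Ilyin \cite{Ili04} on the sphere let the wavenumber of the force increase with the Grashof number, and thereby showed that upper bounds of the type proved by Constantin, Foias, and Temam \cite{CoFoTe88} are sharp up to a logarithm. Kostianko, Ilyin, Stone, and Zelik \cite{KISZ25} used a growing number of separately forced vortices. In the last three works, the force acts directly at the scale of the instability. To our knowledge, no lower bound by a power of $1/\nu$ has been available for a fixed steady force with finitely many modes. The purpose of this paper is to give one. The main result is as follows.

\begin{theorem} \label{T:Main}
Let $\ell\neq0$ be a real spherical harmonic of degree one and let $\alpha\in(0,1/2)$. There exist a real finite linear combination $f\in\cH$ of spherical harmonics and constants $\nu_0,C>0$ with the following property. For every $\nu\in(0,\nu_0)$, the equation \eqref{E:NS} has a stationary solution $\omega_\nu\in\ell+\cH$ such that $\|\omega_\nu\|_{C^2(S^2)}\leq C$ and
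\begin{align*}
  \dim\mathcal{A}_\nu(f,\ell)\geq\ind(\omega_\nu)\geq\nu^{-\alpha}.
\end{align*}
\end{theorem}

The Reynolds number of $\omega_\nu$ is of order $1/\nu$. The next result shows that the threshold $1/2$ cannot be raised for uniformly regular stationary solutions.

\begin{theorem} \label{T:Upper}
There exists $C>0$ such that every stationary solution of \eqref{E:NS} with $\|\omega\|_{C^2(S^2)}\leq M$ satisfies $\ind(\omega)^2\leq CM\nu^{-1}\log(2+M\nu^{-1})$.
\end{theorem}

In the plane case the stationary solution can be written down, and we reach the exponent $1/2$ itself.

\begin{theorem} \label{T:Torus}
Let $F(x)$ be a real trigonometric polynomial with $\int_0^{2\pi}F\,dx=0$ and $\int_0^{2\pi}F^3\,dx\neq0$, for instance $F=\cos x+\cos2x$. Consider the Navier--Stokes equations on $(\mathbb{R}/2\pi\mathbb{Z})^2$ with mean velocity $(1,0)$ and the mean zero force whose curl is $F'(x)$. There exists $c>0$ such that the global attractor has Hausdorff dimension at least $c\nu^{-1/2}$ for all small $\nu$.
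\end{theorem}

We note what is not proved. The theorems concern the global attractor, and not the minimal attractors which appear in the formulation of \cite{ArnKhe98}. The force in Theorem \ref{T:Main} depends on $\alpha$ and $\ell$, and it is tuned by finitely many conditions. Also, our proof requires $\ell\neq0$.

Let us explain the mechanism. To leading order, a perturbation of large wavenumber $k$ is transported by the flow. The nonlocal term of the linearized operator shifts its frequency by $O(k^{-1})$ and changes its amplitude at a rate $O(k^{-2})$. Since the viscous rate is $\nu k^2$, there is room for instability up to $k\sim\nu^{-1/4}$. Usually the shear increases $k$ long before such a slow growth matters, which is the enhanced dissipation. We suppress it by making the period of the streamlines stationary to a high order $n$ on one streamline. The frequency shift then traps about $k^{1-2/n}$ waves with wavenumber $k$ along that streamline. For a stationary Euler flow, the mean growth rate at the center of the trap vanishes (see Remark \ref{R:Euler}). We show that for a forced flow it can be positive.

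There are two main difficulties. The first is to find regular stationary solutions for a force independent of $\nu$, since the flow along closed streamlines is determined by a viscous solvability condition of the Prandtl--Batchelor type \cite{Bat56}. We take the force odd in the longitude and reduce the problem to an equation for the odd part of the stream function which is coercive uniformly in $\nu$. The second is to turn approximate eigenvalues of a nonnormal operator into true ones, when resonances with the other streamlines are not under control. We avoid these resonances by taking $k$ prime, and then use a determinant of bounded size.

The construction of approximate eigenfunctions uses the averaging method of Weinstein \cite{Wei77}. That averages of lower order symbols over closed orbits give the real parts of eigenvalues is known from damped waves on Zoll manifolds \cite{Hit02}. Short wave asymptotics in hydrodynamic stability go back to \cite{FriVis91} among others, and the passage from quasimodes to eigenvalues by complex analysis is in the spirit of \cite{TanZwo98,Ste99}.

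The paper is organized as follows. Section \ref{S:Pre} contains notation and basic estimates. In Section \ref{S:Stat} we construct the force and the stationary solutions, and prove Theorems \ref{T:Main} and \ref{T:Upper}. The general instability criterion used there is established in Section \ref{S:Abst}. Section \ref{S:Plane} gives the proof of Theorem \ref{T:Torus}.

\section{Preliminaries} \label{S:Pre}
It is convenient to work on the sphere $S_N$ of radius $N\in\mathbb{N}$. Let $x\in\mathbb{R}/2\pi N\mathbb{Z}$ be $N$ times the longitude and $y\in[-N,N]$ the height. The metric and the area element are
\begin{align*}
  \rho\,dx^2+\rho^{-1}dy^2, \quad dx\,dy, \quad\text{where}\quad \rho=1-y^2/N^2.
\end{align*}
We set $D=-\Delta$, $G=D^{-1}$ (extended by zero on constants), $A=D-2N^{-2}$, and
\begin{align*}
  X_ab=\{a,b\}=a_yb_x-a_xb_y, \quad B(a,b)=\{a,Db\}+\{b,Da\}.
\end{align*}
The operator $X_a$ is the derivative along the divergence free field $u_a=-\mathbf{n}\times\nabla a$. We define $\cH$ on $S_N$ as before, so that $\frac23D\leq A\leq D$ on $\cH$. In terms of the stream function $\psi=G\omega$, the stationary equation and the linearized operator are
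\begin{gather}
  \{\psi,D\psi\}+\nu AD\psi=f, \label{E:Stat} \\
  L_{\psi,\nu}\eta=-B(\psi,G\eta)-\nu A\eta=-X_\psi\eta+X_\omega G\eta-\nu A\eta. \label{E:Lin}
\end{gather}
We write $\|\cdot\|_j$ for the $H^j(S_N)$-norm, $\|\cdot\|=\|\cdot\|_0$, and $(\cdot,\cdot)$ for the $L^2$-inner product. For functions we take $\|g\|_j=\|\Lambda^jg\|$ with $\Lambda=(1+D)^{1/2}$. The spheres $S_N$ have uniformly bounded geometry, so the Sobolev, product, and elliptic estimates hold uniformly in $N$. All constants in this section are independent of $N$.

The mean of $g$ with respect to $x$ is denoted by $\bar g$ or $\av{g}$, and $\tilde g=g-\bar g$.

\begin{lemma} \label{L:Ident}
For sufficiently smooth $a,b$ we have $B(a,b)\in\cH$ and
\begin{gather}
  \|A^{-1}B(a,b)\|_j\leq C\|\nabla a\otimes\nabla b\|_j, \quad j=0 \text{ or } j\geq2, \label{E:AB} \\
  [\Delta,X_a]b=2\operatorname{div}\bigl((\Def u_a)\nabla b\bigr), \label{E:Comm} \\
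  \av{B(a,b)}=\partial_y^2\bigl(\rho\av{a_xb_y+b_xa_y}\bigr), \quad AD\bar a=\partial_y^2(\rho^2\bar a_{yy}). \label{E:Zonal}
\end{gather}
Moreover, $L_{\psi,\nu}$ acts in the complexification of $\cH$, and for $\eta\in\cH\cap H^2$,
\begin{align} \label{E:Energy}
  \re(L_{\psi,\nu}\eta,\eta)=\int_{S_N}(\Def u_\omega)(\nabla G\eta,\overline{\nabla G\eta})-\nu(A\eta,\eta).
\end{align}
\end{lemma}

\begin{proof}
The function $B(a,b)$ is the curl of $\operatorname{div}(u_a\otimes u_b+u_b\otimes u_a)$. Hence $(B(a,b),\chi)$ is a constant multiple of $\int(\Def u_\chi)(u_a,u_b)$ for real $\chi$. It vanishes if $\chi$ has degree at most one, since $u_\chi$ is then a Killing field. Bochner's inequality $\|\nabla^2\chi\|\leq\|D\chi\|$ and duality give \eqref{E:AB} for $j=0$. The case $j\geq2$ follows from
\begin{align} \label{E:Ell}
  \|g\|_j\leq C(\|g\|+\|Ag\|_{j-2}).
\end{align}
We get \eqref{E:Comm} by differentiating the Dirichlet form along the area preserving flow of $u_a$. Next, integration by parts in $x$ shows that
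\begin{align*}
  \av{\{a,b\}}=-\partial_y\av{a_xb}, \quad \av{a_xDb+b_xDa}=-\partial_y\bigl(\rho\av{a_xb_y+b_xa_y}\bigr).
\end{align*}
These equalities, $D\bar a=-(\rho\bar a_y)_y$, and $\rho''=-2N^{-2}$ yield \eqref{E:Zonal}. Finally, $X_\psi$ and $X_\omega$ are skew-symmetric, and thus $\re(X_\omega G\eta,\eta)=-\frac12([\Delta,X_\omega]G\eta,G\eta)$. Hence \eqref{E:Energy} follows from \eqref{E:Comm}.
\end{proof}

We call a function \emph{symmetric} if it is $2\pi$-periodic in $x$. The words \emph{even} and \emph{odd} refer to the reflection $x\mapsto-x$. If $N\geq2$, then the symmetric functions with $\bar g=0$, in particular the odd ones, belong to $\cH$, and $D\geq-\partial_x^2\geq1$ on them. For $a\in\cH$ we set
\begin{align*}
  [a]_j=\|Da\|_{j-1}, \quad Z(a,b)=A^{-1}B(a,b)-\{a,b\}.
\end{align*}

\begin{lemma} \label{L:Prod}
Let $N\geq2$ and $j\geq3$, and let $a\in\cH$ be symmetric. Then
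\begin{gather*}
  \|\nabla a\|_{C^{j-2}}+\|\tilde a\|_{j+1}\leq C[a]_j, \\
  \|\nabla a\otimes\nabla b\|_j\leq C[a]_j\|b\|_{j+1}, \quad \|Z(a,b)\|_j\leq C[a]_j\|b\|_j.
\end{gather*}
If $j$ is even, then also $\|[\Lambda^j,X_a]b\|\leq C[a]_j\|b\|_j$.
\end{lemma}

\begin{proof}
Bochner's inequality and elliptic regularity for the Hessian give $\|\nabla^2a\|_{j-1}\leq C[a]_j$. Also, $\|Aa\|_{j-1}\leq[a]_j$, and the bound for $\tilde a$ follows from $D\geq1$. Let $\Sigma$ be the smaller cap bounded by a circle of latitude. On that circle, the divergence theorem yields
\begin{align*}
  |\nabla\bar a|\leq|\partial\Sigma|^{-1}|\Sigma|^{1/2}\|D\bar a\|\leq C\|Da\|.
\end{align*}
Thus $\nabla a$ is bounded and $\nabla^2a\in H^{j-1}$, with norms at most $C[a]_j$. The Sobolev and product inequalities now give all the claims except the one for $Z$. By \eqref{E:Comm},
\begin{align*}
  AZ(a,b)=2\operatorname{div}\bigl((\Def u_a)\nabla b\bigr)+\operatorname{div}\bigl((Aa)u_b\bigr).
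\end{align*}
Since $H^{j-1}$ is an algebra, the bound for $Z$ follows from \eqref{E:Ell} and \eqref{E:AB} with $j=0$.
\end{proof}

The next lemma allows us to use the coordinates $(x,y)$ up to the poles.

\begin{lemma} \label{L:Pole}
Let $i,l,m\geq0$ be integers, $s\in\{2,\infty\}$, and $N$ sufficiently large depending on $i,l,m$. For symmetric $g$ with $\bar g=0$ we have
\begin{align*}
  \|\rho^{-m}\partial_y^i\partial_x^lg\|_{L^s}\leq C\|g\|_{W^{2m+2i+l,s}}.
\end{align*}
\end{lemma}

\begin{proof}
We may assume $l=0$, since the Killing field $\partial_x$ is bounded with all its derivatives. Consider the components of $\nabla^jg$ in the orthonormal frame $(\rho^{-1/2}\partial_x,\rho^{1/2}\partial_y)$. They are $2\pi$-periodic in $x$ with zero mean. Their $x$-derivatives are bounded by $\rho^{1/2}|\nabla^{j+1}g|+C_jN^{-1}|\nabla^jg|$. Hence, for large $N$, Poincar\'e's inequality gives
\begin{align*}
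  \|\nabla^jg\|_{L_x^s}\leq C\rho^{1/2}\|\nabla^{j+1}g\|_{L_x^s}
\end{align*}
on each circle of latitude. We iterate this and use $|\partial_y^ig|\leq C\sum_{j\leq i}\rho^{j/2-i}|\nabla^jg|$.
\end{proof}

\section{Analysis of the stationary problem} \label{S:Stat}
In this section we construct solutions of \eqref{E:Stat} near the rigid rotation $\psi=y$. We fix an even integer $n\geq6$ and an even integer $r$ which is sufficiently large depending on $n$. In Sections \ref{SS:Basic} and \ref{SS:Verify}, the radius $N$ is large, all functions are real and symmetric, and constants may depend on $n$ and $r$ but not on $N$ or $\nu$.

\subsection{Settings and basic results} \label{SS:Basic}
Let $f$ be odd. We look for a solution of the form
\begin{align*}
  \psi=p+\nu q, \quad p=y+v, \quad v\in\cH \text{ even}, \quad q \text{ odd}.
\end{align*}
The even and odd parts of \eqref{E:Stat} are
\begin{align*}
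  B(p,q)+ADv=0, \quad \{p,Dp\}+\nu^2\bigl(\{q,Dq\}+ADq\bigr)=f.
\end{align*}
Since $B(y,q)=Aq_x$, the first equation reads
\begin{align} \label{E:Even}
  Dv=-q_x-A^{-1}B(v,q)=-X_pq-Z(v,q).
\end{align}
We substitute this into the second equation and use $Dy=2N^{-2}y$ to get
\begin{align} \label{E:Odd}
  (-X_p^2+\nu^2AD)q=f+2N^{-2}v_x+X_pZ(v,q)-\nu^2\{q,Dq\}.
\end{align}
Thus every solution of \eqref{E:Even}--\eqref{E:Odd} gives a solution of \eqref{E:Stat}.

\begin{lemma} \label{L:Even}
If $q$ is odd and $\|q\|_r$ is sufficiently small, then \eqref{E:Even} has a unique solution $v=v(q)\in\cH\cap H^{r+1}$. It is even, $v(0)=0$, and
\begin{align} \label{E:Lipv}
  [v(q)-v(q')]_j\leq C\|q-q'\|_j, \quad 4\leq j\leq r.
\end{align}
Moreover, $|v_y|\leq1/2$, and $U=\bar v_y$ vanishes at some point and satisfies
\begin{align} \label{E:U}
  U'=-\rho^{-1}\av{\tilde v_xq_y+q_x\tilde v_y}.
\end{align}
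\end{lemma}

\begin{proof}
We have $\|A^{-1}B(v,q)\|_{j-1}\leq C[v]_j\|q\|_j$ by \eqref{E:AB} and Lemma \ref{L:Prod}. A Neumann series gives the solution, its parity, and \eqref{E:Lipv}. By \eqref{E:Zonal} and $\bar q=0$, the function $\rho^2U'+\rho\av{\tilde v_xq_y+q_x\tilde v_y}$ is affine in $y$. It tends to zero at both poles, so \eqref{E:U} holds. Since $v$ is orthogonal to $y$, we have $\int\rho U\,dy=0$ and thus $U$ has a zero. Hence Lemma \ref{L:Pole} gives
\begin{align*}
  |U|\leq\int_{-N}^N|U'|\,dy\leq CN^{-1}\|\tilde v\|_3\|q\|_3, \quad |\tilde v_y|\leq C\|\tilde v\|_4,
\end{align*}
and $|v_y|\leq1/2$ follows.
\end{proof}

The operator on the left-hand side of \eqref{E:Odd} is coercive on odd functions uniformly in $\nu$. To state this, let $\|q\|_{j,\nu}=\|q\|_j+\nu\|q\|_{j+2}$.

\begin{lemma} \label{L:Coer}
Let $p=y+v(\hat q)$ with $\|\hat q\|_r$ sufficiently small, $\nu\in(0,1]$, and $j\in\{r-4,r\}$. For odd $g_0\in H^j$, even $g_1\in H^j$, and odd $g_2\in H^{j-2}$, the equation
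\begin{align*}
  (-X_p^2+\nu^2AD)q=g_0+X_pg_1+\nu g_2
\end{align*}
has a unique odd solution $q\in H^{j+2}$, and $\|q\|_{j,\nu}\leq C(\|g_0\|_j+\|g_1\|_j+\|g_2\|_{j-2})$.
\end{lemma}

\begin{proof}
The Lax--Milgram theorem and elliptic regularity give existence and uniqueness. Since $1/2\leq p_y\leq3/2$, we can use $(x,p)$ as coordinates, in which $X_p=p_y\partial_x$. An odd symmetric function $w$ vanishes for $x\in\pi\mathbb{Z}$, so $\|w\|\leq C\|X_pw\|$.

Let $w=\Lambda^jq$, $g=X_pq+g_1$, and $R=[\Lambda^j,X_p]=[\Lambda^j,X_v]$. By Lemma \ref{L:Prod}, the norm of $R\colon H^j\to L^2$ is at most $C\|\hat q\|_r$. Since $w$ is odd and $X_pw=\Lambda^j(g-g_1)-Rq$, we obtain
\begin{align} \label{Pf:Poin}
  \|q\|_j\leq C(\|g\|_j+\|g_1\|_j).
\end{align}
We apply $\Lambda^j$ to $-X_pg+\nu^2ADq=g_0+\nu g_2$ and test the result by $w\in H^2$. Then
\begin{align*}
  \|g\|_j^2+\nu^2(ADw,w)=(\Lambda^jg,\Lambda^jg_1+Rq)+(Rg,w)+(\Lambda^jg_0,w)+\nu(\Lambda^{j-2}g_2,\Lambda^2w).
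\end{align*}
The estimate follows from $(ADw,w)\geq c\|q\|_{j+2}^2$, \eqref{Pf:Poin}, and Young's inequality.
\end{proof}

\begin{lemma} \label{L:Exist}
There exists $\delta_0>0$ such that, for large $N$, every odd $f$ with $\|f\|_r\leq\delta_0$, and every $\nu\in[0,1]$, the system \eqref{E:Even}--\eqref{E:Odd} has a solution $q=q_\nu(f)$, $v=v(q)$ satisfying
\begin{align} \label{E:Lipq}
  \|q_\nu(f)\|_r\leq C\|f\|_r, \quad \|q_\nu(f)-q_{\nu'}(f')\|_{r-4}\leq C\bigl(|\nu^2-\nu'^2|+\|f-f'\|_r\bigr).
\end{align}
\end{lemma}

\begin{proof}
Let $\nu>0$. For odd $\hat q$ with $\|\hat q\|_{r,\nu}\leq C_0\|f\|_r$, set $v=v(\hat q)$, $X=X_{y+v}$, and $Z=Z(v,\hat q)$, and let $q$ solve \eqref{E:Odd} with $\hat q$ on the right-hand side. Lemmas \ref{L:Prod} and \ref{L:Coer} with $g_2=-\nu\{\hat q,D\hat q\}$ give
\begin{align*}
  \|q\|_{r,\nu}\leq C\bigl(\|f\|_r+N^{-2}\|\hat q\|_r+\|\hat q\|_{r,\nu}^2\bigr).
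\end{align*}
Hence $\hat q\mapsto q$ preserves the ball if $C_0=3C$, $N$ is large, and $\delta_0$ is small.

We mark by primes the objects associated with other data $(\hat q',f',\nu')$. Then $q-q'$ solves the equation of Lemma \ref{L:Coer} with
\begin{align*}
  g_0&=f-f'+2N^{-2}(v-v')_x+(X-X')(X'q'+Z')-(\nu^2-\nu'^2)\bigl(ADq'+\{\hat q',D\hat q'\}\bigr), \\
  g_1&=(X-X')q'+Z-Z', \qquad g_2=-\nu\bigl(\{\hat q,D\hat q\}-\{\hat q',D\hat q'\}\bigr).
\end{align*}
By Lemma \ref{L:Prod} and \eqref{E:Lipv}, we find that
\begin{align*}
  \|q-q'\|_{r-4,\nu}\leq C(\delta_0+N^{-2})\|\hat q-\hat q'\|_{r-4,\nu}+C\bigl(|\nu^2-\nu'^2|+\|f-f'\|_r\bigr).
\end{align*}
The ball is complete in the norm $\|\cdot\|_{r-4,\nu}$, so the contraction principle gives a solution and \eqref{E:Lipq} for $\nu,\nu'>0$. By \eqref{E:Lipq}, the limit as $\nu\to0$ exists and has the same properties.
\end{proof}

\subsection{Verification of Assumptions \ref{As:Freq} and \ref{As:Symb}} \label{SS:Verify}
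Let us choose the force. We set
\begin{align*}
  a_1^\circ(y)=\cos y-\sin y, \quad a_3^\circ(y)=\cos y+\sin y.
\end{align*}
For $\tau$ in a small closed ball centered at the origin of $\mathbb{R}^{n-1}$ and $m=1,3$, we take $a_m\in C_c^\infty(\mathbb{R})$ such that, on a fixed neighborhood of $y=0$,
\begin{align*}
  a_m(0)=1, \quad a_m'=\Bigl(1-y^n+\sum_{j=1}^{n-1}\tau_jy^j\Bigr)^{1/2}(a_m^\circ)'.
\end{align*}
Then $W_\tau=(a_1')^2+(a_3')^2$ equals $2(1-y^n+\sum_j\tau_jy^j)$ near zero. For $\tau=0$, we cut off $a_m'$ and then let $a_m$ return to zero slowly, so that
\begin{align} \label{E:Wmax}
  W_0(y)<W_0(0)=2 \quad\text{for all}\quad y\neq0.
\end{align}
For $\tau\neq0$, we modify these functions only near zero and smoothly in $\tau$. None of this depends on $N$. Now let
\begin{gather*}
  \varepsilon=N^{-9/10}, \quad \delta=\varepsilon N^{1/2}=N^{-2/5}, \\
  v_1=a_1(y)\cos x+a_3(y)\cos3x, \quad f=\varepsilon\Pi\,\partial_xDv_1.
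\end{gather*}
Here $\Pi$ is the projection onto the spherical harmonics up to some degree, which we take so large, depending on $N$, that $\|f-\varepsilon\partial_xDv_1\|_r\leq\delta^3$ for all $\tau$. The force $f$ is odd, symmetric, and continuous in $\tau$, and $\|f\|_r\leq C\delta$. The exponents are chosen so that
\begin{align} \label{E:Scales}
  \delta^3\ll\varepsilon\leq\delta^2, \quad N^{-2}\ll\varepsilon^2=N^{-1}\delta^2.
\end{align}
In this subsection, $q=q_0(f)$, $v=v(q)$, and $p=y+v$ denote the solution for $\nu=0$. The symbols $O$ and $o$ refer to $N\to\infty$ and are uniform in $\tau$. Let $q_1$ be the odd function defined by $\partial_xq_1=-Dv_1$.

\begin{lemma} \label{L:Exp}
We have
\begin{align} \label{E:Exp}
  \|q-\varepsilon q_1\|_{r-8}+\|\tilde v-\varepsilon v_1\|_{r-8}\leq C\delta^3.
\end{align}
Moreover, there exists a constant $U_*=O(\varepsilon^2)$ such that
\begin{align} \label{E:ExpU}
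  U=U_*+\varepsilon^2U_2+o(\varepsilon^2) \quad\text{in}\quad C^{n+3}(-N,N), \quad U_2=\frac12\sum_{m=1,3}\bigl(a_ma_m''-(a_m')^2\bigr).
\end{align}
\end{lemma}

\begin{proof}
By \eqref{E:Even} and \eqref{E:Odd},
\begin{align*}
  -\partial_x^2(q-\varepsilon q_1)&=(X_p^2-\partial_x^2)q+X_pZ(v,q)+2N^{-2}v_x+f-\varepsilon\partial_xDv_1, \\
  D(v-\varepsilon v_1)&=-\partial_x(q-\varepsilon q_1)-A^{-1}B(v,q).
\end{align*}
Since $\|q\|_r\leq C\delta$ and $-\partial_x^2\geq1$ on odd symmetric functions, \eqref{E:AB} yields
\begin{align*}
  \|q-\varepsilon q_1\|_j+[v-\varepsilon v_1]_j\leq C\bigl(\delta\|\nabla v\|_{C^{j+2}}+\delta^3\bigr), \quad j=r-4,\ r-8.
\end{align*}
For $j=r-4$, the right-hand side is $O(\delta^2)$ by Lemma \ref{L:Prod}. The same lemma then gives $\|\nabla v\|_{C^{r-6}}\leq C(\varepsilon+\delta^2)\leq C\delta^2$, and the case $j=r-8$ yields \eqref{E:Exp}.

Next we insert \eqref{E:Exp} into \eqref{E:U} and use Lemma \ref{L:Pole}. The terms containing a remainder are $O(N^{-1}\delta^4)$ in $L^1(-N,N)$ and $O(\varepsilon\delta^3)$ in $C^{n+2}(-N,N)$. Both bounds are $o(\varepsilon^2)$ by \eqref{E:Scales}. On the support of $v_1$, the metric is flat up to $O(N^{-2})$. With this accuracy,
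\begin{align*}
  q_1=-\sum_m\frac{m^2a_m-a_m''}{m}\sin mx, \quad -\av{v_{1,x}q_{1,y}+q_{1,x}v_{1,y}}=\frac12\sum_m(a_ma_m'''-a_m'a_m'')=U_2'.
\end{align*}
Since $U$ has a zero, integration gives \eqref{E:ExpU}.
\end{proof}

\begin{lemma} \label{L:Freq}
For large $N$ there exists $\tau=\tau_N$, with $\tau_N\to0$ as $N\to\infty$, such that $p$ satisfies Assumption \ref{As:Freq}.
\end{lemma}

\begin{proof}
By symmetry, $\nabla p$ vanishes at the poles. Since $p_y\geq1/2$, every other level set $\{p=c\}$ is a graph $y=Y(x)$. We label it by $h=\av{Y}\in(-N,N)$. Let $\theta$ be the travel time along it from $x=0$, normalized to have period $2\pi$. Then the area element is $N\,dh\,d\theta$, and $X_p=\Omega(h)\partial_\theta$ with $N\Omega=dc/dh$.

By Lemmas \ref{L:Pole} and \ref{L:Exp}, we have $\tilde v=O(\varepsilon)$ and $U=O(\varepsilon^2)$ on the whole of $(-N,N)$, together with the $y$-derivatives needed below. Define $y_0$ by $c=y_0+\bar v(y_0)$. Then Taylor's formula for $p(x,Y)=c$ gives
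\begin{align*}
  Y=y_0-\tilde v(x,y_0)+(\tilde v\tilde v_y)(x,y_0)+O(\varepsilon^3), \quad h=y_0+\varepsilon^2\av{v_1v_{1,y}}(y_0)+o(\varepsilon^2),
\end{align*}
in $C^{n+1}$ with respect to $y_0$. Since $dc/dy_0=1+U(y_0)$ and $\av{v_1v_{1,y}}=\frac12\sum_ma_ma_m'$, we deduce from \eqref{E:ExpU} that
\begin{align} \label{E:Omega}
  N\Omega(h)=1+U_*-\varepsilon^2W_\tau(h)+o(\varepsilon^2) \quad\text{in}\quad C^n(-N,N).
\end{align}
The map $\tau\mapsto(-N\Omega^{(j)}(0)/(2\varepsilon^2j!))_{j=1}^{n-1}$ is continuous by \eqref{E:Lipq} and equals $\tau+o(1)$. By Brouwer's theorem, it has a zero $\tau_N=o(1)$. For this parameter, \eqref{E:Omega} shows that $\Omega^{(n)}>0$ on a neighborhood of zero independent of $N$. Outside that neighborhood, $N(\Omega(h)-\Omega(0))\geq c\varepsilon^2$ by \eqref{E:Wmax}. Hence \eqref{E:AsFreq} holds, with constants depending on $N$.
\end{proof}

\begin{lemma} \label{L:Symb}
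For $\tau=\tau_N$ and large $N$, the function $p$ satisfies Assumption \ref{As:Symb}.
\end{lemma}

\begin{proof}
We use the notation \eqref{E:Symbols} and write covectors as $\xi=\kappa\,dx+\zeta\,dy$, so that $\sigma_a=\kappa a_y-\zeta a_x$. Consider the orbit of $V_p$ which starts at $x=0$ on the streamline $h=0$ with the covector $dx+\zeta\,dy$. Let $\beta_*(\zeta)$ and $\gamma_*(\zeta)$ be the time averages of $\mathfrak{b}$ and $\mathfrak{g}$ along it. Since $p$ is even, $dx$ and $dy$ are positive multiples of $d\theta$ and $dh$ at the starting point. By homogeneity, it suffices to verify Assumption \ref{As:Symb} for $\beta_*$ and $\gamma_*$.

By symmetry, we may average over the time in which $x$ advances by $2\pi$, which is $2\pi+O(\varepsilon^2)$. During this time the orbit is
\begin{align*}
  (x,y,\kappa,\zeta)(t)=(t,0,1,\zeta)+\varepsilon\mathbf{z}(t)+o(\varepsilon),
\end{align*}
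where $\dot{\mathbf{z}}$ is the value of $V_{v_1}$ at $(t,0,1,\zeta)$. Since $\tau_N\to0$, we may compute leading terms with $\tau=0$. Then $a_m-a_m^\circ=O(y^{n+1})$ and $n\geq6$, so we may also replace $a_m$ by $a_m^\circ$, for which $a_m''=-a_m$ and $U_2$ is constant.

The symbols $\mathfrak{b}$ and $\mathfrak{g}$ are linear in $Dp$, and the metric is independent of $x$. The zonal part of $Dp$ is $2N^{-2}y-(\rho U)'$. Its first two derivatives are $o(\varepsilon^2)$ for $y=O(\varepsilon)$ by \eqref{E:Scales} and \eqref{E:ExpU}, so it contributes $o(\varepsilon^2)$. The nonzonal part contributes symbols with zero mean in $x$, which equal $\varepsilon\mathfrak{b}_1$ and $\varepsilon\mathfrak{g}_1$ up to $o(\varepsilon)$ locally in $C^2$. Here $\mathfrak{b}_1$ and $\mathfrak{g}_1$ are the symbols for $v_1$ in the flat metric. Therefore, locally uniformly in $\zeta$,
\begin{align} \label{Pf:Limit}
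  \varepsilon^{-2}\beta_*\to\av{\mathbf{z}\cdot\nabla\mathfrak{b}_1}, \quad \varepsilon^{-2}\gamma_*\to\av{\mathbf{z}\cdot\nabla\mathfrak{g}_1},
\end{align}
where $\nabla$ is the gradient in $(x,y,\kappa,\zeta)$. The constant part of $\mathbf{z}$ and the products of different harmonics do not contribute to these means. Hence we can treat each term $a(y)\cos mx$ of $v_1$ separately. For such a term,
\begin{gather*}
  \mathfrak{b}_1=-(m^2+1)\frac{\sigma}{|\xi|^2}, \quad \mathfrak{g}_1=(m^2+1)\frac{\mu}{|\xi|^4}, \quad \sigma=\kappa a'\cos mx+m\zeta a\sin mx, \\
  \mu=\kappa\sigma_x+\zeta\sigma_y=(m^2-1)\kappa\zeta a\cos mx+m(\zeta^2-\kappa^2)a'\sin mx, \\
  \mathbf{z}=\Bigl(\frac{a'}{m}\sin mx,\ -a\cos mx,\ -\sigma,\ \frac{\kappa a}{m}\sin mx+\zeta a'\cos mx\Bigr), \\
  \mathbf{z}\cdot\nabla|\xi|^2=2(\zeta^2-\kappa^2)a'\cos mx+2(m^{-1}-m)\kappa\zeta a\sin mx.
\end{gather*}
Taking the means of the products and using $a''=-a$, we get
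\begin{alignat*}{2}
  \av{\mathbf{z}\cdot\nabla\sigma}&=\kappa(a^2-a'^2), &\qquad \av{\sigma\,\mathbf{z}\cdot\nabla|\xi|^2}&=\kappa(\zeta^2-\kappa^2)a'^2+(1-m^2)\kappa\zeta^2a^2, \\
  \av{\mathbf{z}\cdot\nabla\mu}&=2\kappa\zeta aa', &\qquad \av{\mu\,\mathbf{z}\cdot\nabla|\xi|^2}&=0.
\end{alignat*}
Thus, at $\kappa=1$, the contributions of this term to \eqref{Pf:Limit} are
\begin{align*}
  -(m^2+1)\frac{a^2+\zeta^2(m^2a^2-2a'^2)}{(1+\zeta^2)^2} \quad\text{and}\quad (m^2+1)\frac{2\zeta aa'}{(1+\zeta^2)^2}.
\end{align*}
We add the cases $(m,a,a')=(1,1,-1)$ and $(3,1,1)$ to obtain
\begin{align*}
  \varepsilon^{-2}\beta_*(\zeta)\to-\frac{12+68\zeta^2}{(1+\zeta^2)^2}, \quad \varepsilon^{-2}\gamma_*(\zeta)\to\frac{16\zeta}{(1+\zeta^2)^2}.
\end{align*}
The second limit is positive on $[1/2,2]$. The first takes the values $-18.56$, $-20$, and $-11.36$ at $\zeta=1/2$, $1$, and $2$. Hence this interval has the required properties for large $N$.
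\end{proof}

\subsection{Estimates for the instability index} \label{SS:Index}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Choose $n$ such that $1/2-1/(2n)>\alpha$, and then $r$ so large that $p$ and the coordinates $(h,\theta)$ have the regularity required in Theorem \ref{T:Crit}. We fix a large $N$, $\tau=\tau_N$, and the corresponding force $f$, which is a finite sum of spherical harmonics. By Lemma \ref{L:Exist},
\begin{align*}
  \psi_\nu=y+v(q_\nu(f))+\nu q_\nu(f)
\end{align*}
solves \eqref{E:Stat} with this $f$ for every $\nu\in(0,1]$. Its degree one component is $y$, and $\|\psi_\nu-p\|_{C^4}\leq C\nu$ by \eqref{E:Lipv} and \eqref{E:Lipq}. Hence Lemmas \ref{L:Freq} and \ref{L:Symb} and Theorem \ref{T:Crit} give
\begin{align*}
  \ind(D\psi_\nu)\geq c\,\nu^{-1/2+1/(2n)}/\log(1/\nu)
\end{align*}
for all small $\nu$. For $\lambda>0$, the function $\lambda\psi_\nu(N\,\cdot)$ solves the stationary equation on $S^2$ with viscosity $\lambda\nu$ and force $\lambda^2N^4f(N\,\cdot)$, and it has the same index. By the choice of $\lambda$ and a rotation, we can make the degree one component of its vorticity equal to $\ell$. The theorem now follows from \eqref{E:DimInd}.
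\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Upper}]
Let $e_1,\dots,e_d$ be an orthonormal basis of the unstable spectral subspace of $L=L_{G\omega,\nu}$. The $j$-th eigenvalues of $A$ and $D$ in $\cH$ are comparable to $j$. Thus \eqref{E:Energy} and the min-max principle give
\begin{align*}
  0\leq\re\sum_{j=1}^d(Le_j,e_j)\leq\sum_{j=1}^d\bigl(CM(Ge_j,e_j)-\nu(Ae_j,e_j)\bigr)\leq CM\log(1+d)-c\nu d^2,
\end{align*}
which implies the claim.
\end{proof}

\section{Abstract results} \label{S:Abst}
In this section we prove an instability criterion for a general stream function $p$ on a fixed sphere. The constants may depend on $p$ and the sphere.

For a function $a$, let $\sigma_a(\xi)=\xi(u_a)$ for covectors $\xi$. Let $V_a$ be the Hamiltonian vector field of $\sigma_a$, which is the lift of $u_a$ to the cotangent bundle. We define
\begin{align} \label{E:Symbols}
  \mathfrak{b}=-|\xi|^{-2}\sigma_{Dp}, \quad \mathfrak{g}=\tfrac12V_{Dp}(|\xi|^{-2}).
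\end{align}
The operator $K=-X_{Dp}G$ has order $-1$ and principal symbol $i\mathfrak{b}$. Its symmetric part $-\frac12[X_{Dp},G]$ has order $-2$ and principal symbol $-\mathfrak{g}$. Note that $L_{p,\nu}=-X_p-K-\nu A$. Let $n\geq6$ be even.

\begin{assumption} \label{As:Freq}
The function $p$ has two critical points. On their complement there are coordinates $(h,\theta)\in I\times\mathbb{R}/2\pi\mathbb{Z}$, with $I$ a bounded open interval containing zero, in which the area element is a constant multiple of $dh\,d\theta$ and $X_p=\Omega(h)\partial_\theta$. Moreover, for some $c,C>0$,
\begin{align} \label{E:AsFreq}
  \Omega_0=\Omega(0)>0, \quad ch^n\leq\Omega(h)-\Omega_0\leq Ch^n, \quad h\in I.
\end{align}
\end{assumption}

Since $\Omega'(0)=0$, the flow of $V_p$ over $h=0$ is translation in $\theta$. Let $\beta(\zeta)$ and $\gamma(\zeta)$ be the means of $\mathfrak{b}$ and $\mathfrak{g}$ over the closed orbit $\{h=0,\ \xi=d\theta+\zeta\,dh\}$.

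\begin{assumption} \label{As:Symb}
There is a compact interval $J$ such that $\gamma>0$ on $J$ and $\min_J\beta<\min_{\partial J}\beta$.
\end{assumption}

\begin{theorem} \label{T:Crit}
There exists an integer $r_0=r_0(n)$ with the following property. Let Assumptions \ref{As:Freq} and \ref{As:Symb} hold with $p$ and $(h,\theta)$ of class $C^{r_0}$, and let $\|\psi_\nu-p\|_{C^4}\leq C\nu$. Then, for all small $\nu$, the operator $L=L_{\psi_\nu,\nu}$ in $\cH$ has at least $c\,\nu^{-1/2+1/(2n)}/\log(1/\nu)$ distinct eigenvalues with positive real part.
\end{theorem}

In the rest of this section, $k$ is an integer in $[k_0,2k_0]$, where $k_0=c_0\nu^{-1/4}$. The small constant $c_0$ is fixed in the next lemma, and later constants may depend on it.

\begin{lemma} \label{L:Quasi}
For small $\nu$ and each $k$, there exist at least $ck^{1-2/n}$ numbers $z_j\in\mathbb{C}$ and unit vectors $\eta_j\in\cH\cap H^2$ such that
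\begin{gather*}
  \|(L-z_j)\eta_j\|\leq Ck^{-3+2/n}, \quad ck^{-2}\leq\re z_j\leq Ck^{-2}, \\
  |\im z_j+k\Omega_0|\leq Ck^{-1}, \quad |\im z_i-\im z_j|\geq ck^{-2+2/n} \quad (i\neq j).
\end{gather*}
\end{lemma}

\begin{proof}
We use the standard pseudodifferential calculus (see \cite{Zwo12}): parametrices and composition formulas with remainder, $L^2$-boundedness, and G\aa rding's inequality. They are applied finitely many times and only up to a fixed order. Each application involves finitely many derivatives of the symbols, and we take $r_0$ larger than the total number.

\textbf{Step 1: averaging.} We assign the order $-4$ to $\nu$. That is, we say that a finite sum $\sum_j\nu^jP_j$ has \emph{weight} $m$ if each $P_j$ is a classical pseudodifferential operator of order $m+4j$ independent of $\nu$. Let $\chi\in C_c^\infty(I)$ be real and equal to one near zero. Then $K'=\chi(K+\nu A)\chi$ has weight $-1$, and so do
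\begin{align*}
  K_{\rm av}=\frac{1}{2\pi}\int_0^{2\pi}e^{t\partial_\theta}K'e^{-t\partial_\theta}\,dt, \quad Q=-\frac{1}{2\pi\Omega_0}\int_0^{2\pi}t\,e^{t\partial_\theta}K'e^{-t\partial_\theta}\,dt.
\end{align*}
Integration by parts gives $\Omega_0[\partial_\theta,Q]=K_{\rm av}-K'$. Hence $E=1+Q+Q^2/2$ satisfies
\begin{align} \label{Pf:Inter}
  (\Omega_0\partial_\theta+K')E-E(\Omega_0\partial_\theta+K_{\rm av})=\tfrac12[K'+K_{\rm av},Q]+\tfrac12(K'Q^2-Q^2K_{\rm av}),
\end{align}
and the right-hand side has weight $-3$.

Set $h=k^{-2/n}t$ and $\hbar=k^{-1+2/n}$, so that $k^{-1}\partial_h=\hbar\partial_t$. Let $\phi(t)$ be supported in $[-1,1]$, with $\|(\hbar\partial_t)^j\phi\|_{L^2}\leq C\|\phi\|_{L^2}$ for the finitely many $j$ needed. Let $w=e^{ik\theta}\phi(t)$ be normalized by $\|w\|=1$. Then $\|h^lw\|_j\leq Ck^{j-2l/n}$ for $l\geq0$ and for both positive and negative $j$. Consequently, $\|P(h^lw)\|\leq Ck^{m-2l/n}$ if $P$ has weight $m$.

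By \eqref{E:AsFreq}, we have $(\Omega-\Omega_0)\partial_\theta=Ph^n$ with a first order differential operator $P$. Each commutator with $h$ lowers the weight by one, so
\begin{align*}
  [(\Omega-\Omega_0)\partial_\theta,E]=\sum_{j=0}^nP_jh^{n-j},
\end{align*}
where $P_j$ has weight $-\max\{j,1\}$. Applied to $w$, this is $O(k^{-3+2/n})$. Also, $(K+\nu A-K')Ew=O(k^{-3})$ by pseudolocality, and $(L-L_{p,\nu})Ew=O(\nu k)=O(k^{-3})$. Together with \eqref{Pf:Inter}, these estimates give
\begin{align} \label{Pf:Reduce}
  LEw=-E(ik\Omega+K_{\rm av})w+O(k^{-3+2/n}), \quad \|Ew\|=1+O(k^{-1}).
\end{align}
The components of $Ew$ of degree at most one are $O(k^{-4})$, by integration by parts in $\theta$. Thus the projection of $Ew$ onto $\cH$ changes $(L-z)Ew$ only by $O(k^{-3})$ for $|z|\leq Ck$.

\textbf{Step 2: the reduced operator.} The operator $K_{\rm av}$ commutes with translations in $\theta$. At $h=0$ and $\xi=d\theta+\zeta\,dh$, the principal symbols of its skew-symmetric and symmetric parts are $i\beta(\zeta)$ and $-\gamma(\zeta)$, apart from the viscous term. Hence
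\begin{align} \label{Pf:Model}
  e^{-ik\theta}(ik\Omega+K_{\rm av})w=ik\Omega_0\phi+ik^{-1}\bigl(\Op(P_k)+ik^{-1}\Op(\Gamma_k)\bigr)\phi,
\end{align}
where $\Op$ is the Weyl quantization in $t$ with Planck constant $\hbar$. The symbols $P_k(t,\zeta)$ and $\Gamma_k(t,\zeta)$ are real. For bounded $t$, they and their derivatives are $O(1+\zeta^2)$ uniformly in $k$. Moreover, locally in $C^1$,
\begin{align*}
  P_k=P_\infty+o(1), \quad P_\infty=\frac{\Omega^{(n)}(0)}{n!}t^n+\beta(\zeta), \quad \Gamma_k=\gamma(\zeta)+O(\nu k^4)+o(1).
\end{align*}
We fix $c_0$ so small that $\Gamma_k\geq c>0$ on $\mathcal{K}=[-1,1]\times J$ for small $\nu$.

Let $m_0=\min_{\mathcal{K}}P_\infty$. By Assumptions \ref{As:Freq} and \ref{As:Symb}, $\min_{\partial\mathcal{K}}P_\infty=m_0+5d_0$ with $d_0>0$. Set $\mathcal{K}_j=\mathcal{K}\cap\{P_\infty\leq m_0+jd_0\}$. Take a cutoff $0\leq\chi_1\leq1$ supported in the interior of $\mathcal{K}$ and equal to one on $\mathcal{K}_4$, and define
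\begin{align*}
  \mathcal{S}=\Op\bigl(\chi_1P_k+(1-\chi_1)(m_0+5d_0)\bigr), \quad \mathcal{G}=\Op(\chi_1\Gamma_k+1-\chi_1).
\end{align*}
These operators are bounded and self-adjoint in $L^2(\mathbb{R})$. By G\aa rding's inequality,
\begin{align*}
  c\leq\mathcal{G}\leq C, \quad \mathcal{S}+C\Op(\chi_1)^2\geq m_0+3d_0.
\end{align*}
The trace of $\Op(\chi_1)^2$ is $O(\hbar^{-1})$. Hence the spectral subspace of $\mathcal{S}$ below $m_0+2d_0$ has dimension $O(\hbar^{-1})$.

\textbf{Step 3: eigenvalues of the reduced operator.} Choose an interior point $\zeta_1$ of $J$ with $\beta(\zeta_1)<m_0+d_0$ and $\beta'(\zeta_1)\neq0$. For $\lambda$ in a small fixed interval $J_1$ around $\beta(\zeta_1)$, we can solve $P_k(t,\Phi'(t))=\lambda$ near $t=0$ with $\Phi'$ near $\zeta_1$. Multiplying $e^{i\Phi/\hbar}$ by a fixed cutoff, we get an approximate eigenfunction of $\mathcal{S}$ with error $O(\hbar)$. Since $\mathcal{S}$ is self-adjoint, there exists $C_1$ such that every subinterval of $J_1$ of length $C_1\hbar$ contains an eigenvalue.

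We divide $J_1$ into intervals of length $3C_1\hbar$. By Step 2, at least half of them contain a bounded number of eigenvalues. In each outer third of such an interval, there is a point at distance at least $c\hbar$ from the spectrum and from the ends of the interval. The circle having these two points as a diameter encloses an eigenvalue of $\mathcal{S}$, and the resolvent is $O(\hbar^{-1})$ on it. Since $k^{-1}=o(\hbar)$, the circle also encloses an eigenvalue $\lambda_j$ of $\mathcal{S}+ik^{-1}\mathcal{G}$. We thus obtain at least $c\hbar^{-1}$ eigenvalues whose real parts are separated by $c\hbar$. Taking the imaginary part of the quadratic form, we see that $c\leq k\im\lambda_j\leq C$.

The symbol of $\mathcal{S}+ik^{-1}\mathcal{G}-\lambda_j$ is elliptic outside $\mathcal{K}_3$. Let $\chi_2$ be a cutoff supported in the interior of $\mathcal{K}_4$ and equal to one near $\mathcal{K}_3$. Let $\chi_3(t)\in C_c^\infty(-1,1)$ be equal to one near the support of $\chi_2$. Then a normalized eigenfunction $\phi_0$ differs from $\phi=\chi_3\Op(\chi_2)\phi_0$ by $O(\hbar^3)$. The function $\phi$ is of the type used in Step 1. Since $\chi_1=1$ near the support of $\chi_2$,
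\begin{align*}
  \bigl(\Op(P_k)+ik^{-1}\Op(\Gamma_k)-\lambda_j\bigr)\phi=O(\hbar^3)=O(k^{-2}).
\end{align*}
By \eqref{Pf:Reduce} and \eqref{Pf:Model}, the lemma holds with $z_j=-ik\Omega_0-ik^{-1}\lambda_j$.
\end{proof}

Since $L$ is not normal, Lemma \ref{L:Quasi} alone does not imply that there are eigenvalues near $z_j$. The next three lemmas close this gap.

\begin{lemma} \label{L:Det}
Let $T_i=F_i+R_i$ be a bounded sequence of operators on a Hilbert space such that $\operatorname{rank}F_i\leq d$ and $\|R_i\|\leq1/4$. Suppose that $\|T_ie_i-e_i\|\to0$ for some unit vectors $e_i$. Then, for large $i$, the operators $T_i$ have eigenvalues converging to one.
\end{lemma}

\begin{proof}
The functions $\mathcal{D}_i(w)=\det\bigl(1-w(1-wR_i)^{-1}F_i\bigr)$ are holomorphic and uniformly bounded for $|w|<2$, and $\mathcal{D}_i(0)=1$. At $w=1$, the operator in the determinant is uniformly bounded, at most $2d$ of its singular values differ from one, and the smallest tends to zero. Hence $\mathcal{D}_i(1)\to0$. By the theorems of Montel and Hurwitz, $\mathcal{D}_i$ has a zero $w_i\to1$, and $1/w_i$ is an eigenvalue of $T_i$.
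\end{proof}

\begin{lemma} \label{L:Apriori}
There exists $C_*>0$ such that, if $\re z\geq0$, $|z|\geq k\Omega_0/2$, $\eta\in\cH\cap H^2$, and $F=(L-z)\eta$, then
\begin{align}
  \|G\eta\|&\leq C(k^{-2}\|\eta\|+k^{-1}\|F\|), \label{E:Ap1} \\
  (\re z)\|\eta\|^2+c\nu\|\nabla\eta\|^2&\leq C_*k^{-2}\|\eta\|^2+C\|F\|\|\eta\|, \label{E:Ap2} \\
  \nu\|D\eta\|^2&\leq C(\|\nabla\eta\|^2+\nu^{-1}\|F\|^2). \label{E:Ap3}
\end{align}
\end{lemma}

\begin{proof}
We apply $G$ to $z\eta=L\eta-F$ to get
\begin{align*}
  k\|G\eta\|\leq C(\|G^{1/2}\eta\|+\nu\|\eta\|+\|F\|).
\end{align*}
Since $\|G^{1/2}\eta\|^2\leq\|G\eta\|\|\eta\|$, this gives \eqref{E:Ap1}. The integral in \eqref{E:Energy} is at most $C\|G^{1/2}\eta\|^2$, so \eqref{E:Ap2} follows from \eqref{E:Ap1}. For \eqref{E:Ap3}, we test the equation by $D\eta$ and take the real part. By \eqref{E:Comm}, the two convection terms contribute $O(\|\nabla\eta\|^2)$.
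\end{proof}

For the numbers $z_j$ of Lemma \ref{L:Quasi}, let $z_j^*=z_j+(C_*+1)k^{-2}$. Since $L$ has a compact resolvent, \eqref{E:Ap2} shows that
\begin{align*}
  T_j=(C_*+1)k^{-2}(z_j^*-L)^{-1}
\end{align*}
is well defined, compact, and uniformly bounded. Moreover,
\begin{align} \label{E:Tquasi}
  T_j\eta_j-\eta_j=(z_j^*-L)^{-1}(L-z_j)\eta_j=O(k^{-1+2/n}).
\end{align}
Let $d_j$ be the number of singular values of $T_j$ larger than $1/4$.

\begin{lemma} \label{L:Count}
There are at least $ck_0/\log k_0$ values of $k$ for which $\sum_jd_j\leq Ck^{1-2/n}$.
\end{lemma}

\begin{proof}
Let $\mathcal{W}_j$ be the span of the left singular vectors of $T_j$ counted by $d_j$, and $\mathbb{P}_j$ the orthogonal projection onto it. For $\eta\in\mathcal{W}_j$ we have $\|(L-z_j^*)\eta\|\leq Ck^{-2}\|\eta\|$. Since $\nu$ is comparable to $k^{-4}$, Lemma \ref{L:Apriori} gives
\begin{align} \label{Pf:W1}
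  k^2\|G\eta\|+k\|G^{1/2}\eta\|+k^{-1}\|\nabla\eta\|+k\nu\|D\eta\|\leq C\|\eta\|.
\end{align}
By \eqref{E:Lin} and $|z_j^*+ik\Omega_0|\leq Ck^{-1}$, it follows that
\begin{align} \label{Pf:W2}
  \|(X_p-ik\Omega_0)\eta\|\leq Ck^{-1}\|\eta\|, \quad \eta\in\mathcal{W}_j.
\end{align}

We first show that the spaces $\mathcal{W}_j$ are almost orthogonal. By \eqref{E:Energy}, the operator $L'=L-C'G$ generates a contraction semigroup for a fixed large $C'$. If $\lambda\in\mathbb{R}$ and $|\lambda-\im z_j|\leq k^{-2}$, then $\|(k^{-2}+i\lambda-L')\eta\|\leq Ck^{-2}\|\eta\|$ on $\mathcal{W}_j$ by \eqref{Pf:W1}. By duality,
\begin{align*}
  \|\mathbb{P}_je\|\leq Ck^{-2}\|(k^{-2}-i\lambda-L'^*)^{-1}e\|, \quad e\in\cH.
\end{align*}
These intervals of $\lambda$ are disjoint. By Plancherel's theorem for the semigroup, the integral over $\lambda\in\mathbb{R}$ of the square of the last norm is at most $\pi k^2\|e\|^2$. Hence
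\begin{align} \label{Pf:Orth}
  \sum_j\|\mathbb{P}_je\|^2\leq C\|e\|^2.
\end{align}

Next we localize the spaces $\mathcal{W}_j$. For a large constant $M$ and $l\in\mathbb{Z}$, let
\begin{align*}
  \mathcal{R}_{k,l}=\{h\in I \mid |l\Omega(h)-k\Omega_0|\leq M/k\}.
\end{align*}
Let $\mathbb{R}_k$ be the orthogonal projection which multiplies the $l$-th Fourier coefficient in $\theta$ by the indicator function of $\mathcal{R}_{k,l}$. Then $\|\eta-\mathbb{R}_k\eta\|\leq CM^{-1}\|\eta\|$ on $\mathcal{W}_j$ by \eqref{Pf:W2}.

We have $|X_p\eta|\leq|\nabla p||\nabla\eta|$, and $\nabla p$ is small near the critical points. Thus \eqref{Pf:W1} and \eqref{Pf:W2} give a fixed compact interval $I_0\subset I$ such that the norm of $\eta\in\mathcal{W}_j$ on $\{h\notin I_0\}$ is at most $\|\eta\|/4$. We divide $I_0$ into equal intervals of length comparable to $1/(Mk)$. Let $\mathbb{E}$ be the orthogonal projection onto the functions which are constant in $h$ on each of them and vanish for $h\notin I_0$. Poincar\'e's inequality and \eqref{Pf:W1} give $\|\eta-\mathbb{E}\eta\|\leq(1/4+CM^{-1})\|\eta\|$. We can therefore fix $M$, independently of $k$, so that $\|\mathbb{R}_k\mathbb{E}\eta\|\geq\|\eta\|/2$ on every $\mathcal{W}_j$. Using the Hilbert--Schmidt norm and \eqref{Pf:Orth}, we obtain
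\begin{align} \label{Pf:HS}
  \sum_jd_j\leq4\sum_j\|\mathbb{R}_k\mathbb{E}\mathbb{P}_j\|_{\rm HS}^2\leq C\|\mathbb{R}_k\mathbb{E}\|_{\rm HS}^2\leq Ck\sum_{l\in\mathbb{Z}}|\mathcal{R}_{k,l}|.
\end{align}

It remains to estimate the last sum. By \eqref{E:AsFreq}, the set $\mathcal{R}_{k,l}$ is empty unless $1\leq l\leq k$, and $|\mathcal{R}_{k,k}|\leq Ck^{-2/n}$. Now let $k$ run over the primes in $[k_0,2k_0]$. The fractions $l/k$ with $1\leq l<k$ are then all distinct, and so they are separated by $1/(4k_0^2)$. On $\mathcal{R}_{k,l}$ we have $|\Omega_0/\Omega(h)-l/k|\leq Ck_0^{-2}$. Hence each $h$ belongs to a bounded number of these sets, and
\begin{align*}
  \sum_{k\text{ prime}}\ \sum_{l<k}|\mathcal{R}_{k,l}|\leq C.
\end{align*}
By Chebyshev's theorem, there are at least $ck_0/\log k_0$ primes in $[k_0,2k_0]$. For at least half of them, the inner sum is at most $Ck_0^{-1}\log k_0\leq Ck^{-2/n}$. The lemma follows from \eqref{Pf:HS}.
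\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Crit}]
Let $k$ be as in Lemma \ref{L:Count}. There are at least $ck^{1-2/n}$ indices $j$, so at least half of them satisfy $d_j\leq d$, with $d$ independent of $k$ and $\nu$. For these indices, $T_j$ is the sum of an operator of rank at most $d$ and an operator of norm at most $1/4$. By \eqref{E:Tquasi} and Lemma \ref{L:Det}, $T_j$ has an eigenvalue $\mu_j=1+o(1)$ as $\nu\to0$. This holds uniformly in $k$ and $j$, since the lemma applies to every sequence of such operators. Therefore $L$ has the eigenvalue
\begin{align*}
  z_j^*-(C_*+1)k^{-2}\mu_j^{-1}=z_j+o(k^{-2}).
\end{align*}
By Lemma \ref{L:Quasi}, these eigenvalues have positive real parts and are distinct for distinct pairs $(k,j)$. Their number is at least $ck_0^{2-2/n}/\log k_0$, which is the required bound.
\end{proof}

\begin{remark} \label{R:Euler}
Assumption \ref{As:Symb} fails for every solution of the unforced Euler equation $\{p,Dp\}=0$. Indeed, in that case $X_{Dp}=w(h)\partial_\theta$ for some function $w$, and \eqref{E:Symbols} gives $2w(0)\gamma=w'(0)\beta'$. If $w(0)=0$, then $\beta$ vanishes identically. Otherwise, $\gamma$ vanishes at every critical point of $\beta$. Thus it is essential that our force balances the convection term, whereas the force of a Kolmogorov type flow balances the viscous term.
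\end{remark}

\section{Appendix: the plane case} \label{S:Plane}
On the flat torus we use the notation of Section \ref{S:Pre} with $\rho=1$ and $A=D$. The identity \eqref{E:Energy} remains valid.

\begin{proof}[Proof of Theorem \ref{T:Torus}]
Let $\omega(x)$ be the mean zero solution of $\omega'-\nu\omega''=F'$, and let $v=G\omega$. Then $\psi=y+v(x)$ defines a stationary solution with mean velocity $(1,0)$. Also, $\omega=F+O(\nu)$ and $v=v_0+O(\nu)$ with all derivatives, where $v_0=GF$.

For an integer $j\geq1$, the linearized operator preserves the functions $\eta=e^{ij\psi}w(x)$. On them, $\nabla G$ has norm at most $1/j$. If $\nu j^4\leq1$, then the operator acts on $w$ as
\begin{align*}
  -\partial_x+\nu\partial_x^2+2i\nu jv'\partial_x+O(j^{-1}),
\end{align*}
where the last term is a bounded operator. Let $j$ be large and let $k$ be an integer with $|k|\leq Cj$. On the circle $|z+ik|=1/2$, the resolvent of $-\partial_x+\nu\partial_x^2$ is $O(1)$ in $L^2$ and $O(j)$ from $L^2$ to $H^1$. By a Neumann series, the linearized operator has a simple eigenvalue $z_{j,k}$ inside this circle, with an eigenfunction satisfying $\|w-e^{ikx}\|\leq C/j$ and $\|w'\|\leq Cj$.

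Let $\xi=(k+jv',j)$. Then $\nabla G\eta=i\xi|\xi|^{-2}e^{ij\psi+ikx}+O(j^{-2})$ in $L^2$, and $(\Def u_\omega)(\xi,\xi)=-\omega''\xi_1\xi_2$. Hence \eqref{E:Energy} gives
\begin{align*}
  j^2\re z_{j,k}=\gamma(k/j)+O(j^{-1}+\nu j^4), \quad \gamma(s)=-\av{F''\Phi(s+v_0')}, \quad \Phi(s)=\frac{s}{(1+s^2)^2}.
\end{align*}
We integrate by parts twice and use $v_0''=-F$ to get
\begin{align*}
  \gamma(s)=-\tfrac12\av{F^3\Phi''(s+v_0')}=-6\av{F^3}s^{-5}+O(s^{-6}) \quad\text{as}\quad |s|\to\infty.
\end{align*}
Since $\av{F^3}\neq0$, the function $\gamma$ is positive on some compact interval $J$ of positive length. Thus $\re z_{j,k}>0$ whenever $k/j\in J$ and $C\leq j\leq c\nu^{-1/4}$. There are at least $c\nu^{-1/2}$ such pairs, and their eigenfunctions are linearly independent. We conclude by the analogue of \eqref{E:DimInd}.
\end{proof}

\end{document}
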